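\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{art}[prop]{}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ccal}{\mathscr C}
\newcommand{\Ocal}{\mathscr O}
\newcommand{\Bcal}{\mathscr B}
\newcommand{\Ycal}{\mathscr Y}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\adop}{\mathbb A}
\newcommand{\pdop}{\mathbb P}
\newcommand{\qdop}{\mathbb Q}

\begin{document}
\title{Strongly $F$-regular varieties \\ without $F$-pure compactifications}
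\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, by studying Frobenius splittings at one point of the Zariski--Riemann compactification, that in every positive characteristic and every dimension at least four there is a strongly $F$-regular affine variety which is not open in any complete $F$-pure variety. In dimension three such varieties exist in characteristics $2$ and $3$, and they do not exist in characteristic greater than $5$. We also construct, in every dimension at least three, a normal $F$-pure variety with no $F$-injective compactification.
\end{abstract}

\section{Introduction}

Global methods in algebraic geometry usually begin with the choice of a compactification, which exists by Nagata's theorem \cite{nagata}. In most applications one also needs the singularities along the boundary to be no worse than those of the given variety.

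In characteristic zero this can be arranged for the main classes of birational geometry. The smooth case is Hironaka's theorem. A quasi-projective variety with klt singularities has a klt compactification, as a consequence of \cite{bchm}, and Hacon--Xu proved the corresponding statement for log canonical pairs in \cite{hx13}. In any characteristic, \v{C}esnavi\v{c}ius showed that a Cohen--Macaulay variety has a Cohen--Macaulay compactification, see \cite{ces}.

In characteristic $p>0$, the counterparts of klt and log canonical singularities are the strongly $F$-regular and the $F$-pure singularities, see \cite{hw}. A larger class is formed by the $F$-injective singularities. One is thus led to ask whether a variety in one of these three classes has a compactification in the same class. The local form of the question asks for a proper birational morphism whose source lies in the class and which is an isomorphism wherever the target already does. For normal surfaces both have a positive answer by resolution of singularities. In higher dimensions resolution would not suffice, since the singular locus has to be kept and may reach the boundary. We know of no earlier answer in that range.

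Our main result shows that the answer is negative for strongly $F$-regular varieties, even if one only asks for an $F$-pure boundary. We work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{theorem}\label{theorem1}
Suppose that $n\geq 4$, or that $n=3$ and $p\leq 3$. There is a strongly $F$-regular affine variety $U$ of dimension $n$ with the following properties.
\begin{enumerate}
\item[(i)] No proper $F$-pure scheme over $k$ contains $U$ as an open subscheme.
\item[(ii)] The variety $U$ is open in a normal affine variety $X$ which is strongly $F$-regular away from one point. If $Y\to X$ is proper and is an isomorphism over $U$, then $Y$ is not $F$-pure.
\item[(iii)] If $n\geq 4$, no proper $F$-pure Deligne--Mumford stack over $k$ contains $U$ as an open substack.
\end{enumerate}
\end{theorem}

The varieties are cyclic quotients of hypersurfaces. For $p=2$ and $n=3$ one can take
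\[ U=\{z^5=x^2+t^3xy+ty^2,\ t\neq 0\}/\mu_3, \]
where $\mu_3$ acts on $(x,y,z)$ by scalars. This threefold has only tame cyclic quotient singularities. For the other two classes, the answer is negative from dimension three on in all characteristics.

\begin{theorem}\label{theorem2}
For every $n\geq 3$ there is a normal $F$-pure quasi-projective variety of dimension $n$, with hypersurface singularities, which is not open in any complete $F$-injective variety.
\end{theorem}

The restriction on the characteristic in Theorem \ref{theorem1} cannot be removed. The following is a consequence of known results on the minimal model program.

\begin{theorem}\label{theorem3}
If $p>5$, every strongly $F$-regular quasi-projective threefold is open in a complete strongly $F$-regular threefold.
\end{theorem}

We do not decide the case of strongly $F$-regular threefolds in characteristic $5$, nor the analogous question for $F$-rational singularities.

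To prove Theorem \ref{theorem1} we have to control all compactifications of $U$ at once. Their inverse limit is the Zariski--Riemann compactification of $U$, see \cite{fk} and \cite{temkin}. A point $\xi\in U$, together with a valuation ring $O\supset k$ of its residue field, determines a point of this space. We take for $\xi$ the generic point of a curve of singularities, and for $O$ a place at infinity of this curve. We then show that the image of $(\xi,O)$ on any compactification is not an $F$-pure point.

The obstruction is a Hasse invariant which vanishes to high order at $O$. The closest earlier work is that of Schwede \cite{schwede} and Das--Schwede \cite{ds} on the $F$-different along a center of $F$-purity. In particular, the fact that this divisor detects the supersingular members of a family of cones over elliptic curves is found in \cite{ds}, and the varieties of Theorem \ref{theorem2} are modelled on such families. A strongly $F$-regular variety has no proper center of $F$-purity, so this theory does not apply to it directly. We use instead that $F$-purity is tested by the first power of Frobenius, whereas strong $F$-regularity involves all powers. After passing to a high Veronese subring, every splitting of the first power respects the filtration by degree at $\xi$, although the ring remains strongly $F$-regular. The same rounding effect appears in Watanabe's criteria for graded rings \cite{watanabe}.

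In \S 2 we describe the $p^{-1}$-linear maps on these Veronese subrings and give the examples. In \S 3 we replace an arbitrary model by its ring of initial forms, which is invariant under the multiplicative group, and we derive the obstruction, see Proposition \ref{obstruction}. The three theorems are proved in \S 4.

\begin{center}
{\it Notation}
\end{center}

A variety is an integral separated scheme of finite type over $k$. An additive map $\varphi:A\to A$ on a $k$-algebra is \emph{$p^{-e}$-linear} if $\varphi(a^{p^e}y)=a\varphi(y)$ for all $a,y\in A$. We write $\Ccal(A)$ for the set of $p^{-1}$-linear maps on $A$. If $A$ is essentially of finite type over $k$, the formation of $\Ccal(A)$ commutes with localization and completion. The ideal generated by the $p$-th powers of the elements of an ideal $\mfrak$ is denoted by $\mfrak^{[p]}$.

Throughout, $O$ is the local ring of a closed point on a smooth curve over $k$. It has fraction field $K$, uniformizer $\pi$ and valuation $v$, with $v(\pi)=1$. A \emph{lattice} in a finite dimensional $K$-vector space is a finitely generated $O$-submodule which spans it.

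\section{Frobenius splittings of graded hypersurfaces}

We first collect the facts on $F$-singularities that we need. The main result of this section is Proposition \ref{initial}, which attaches an initial form to every $p^{-1}$-linear map on a suitable graded singularity.

\begin{definition}
Let $A$ be essentially of finite type over $k$. It is \emph{$F$-pure} if $\varphi(1)=1$ for some $\varphi\in\Ccal(A)$. A domain $A$ is \emph{strongly $F$-regular} if every nonzero element is sent to $1$ by a $p^{-e}$-linear map, for some $e>0$. A local ring $(A,\mfrak)$ is \emph{$F$-injective} if Frobenius acts injectively on all $H^i_\mfrak(A)$. A scheme has one of these properties if its local rings do, and a Deligne--Mumford stack is $F$-pure if its \'etale charts are.
\end{definition}

Strongly $F$-regular rings are normal and $F$-pure, and $F$-pure local rings are $F$-injective.

\begin{art}\label{facts}
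We use the following results of Hochster--Huneke \cite[Theorems 3.1 and 3.3]{hh} and Fedder \cite[\S 1]{fedder}. We say that $\Phi$ \emph{generates} $\Ccal(A)$ if every element of $\Ccal(A)$ has the form $\Phi(u\,\cdot\,)$ with $u\in A$.
\begin{enumerate}
\item[(a)] Let $A$ be a domain and $c\in A$. If $A[1/c]$ is regular and $\varphi(c)=1$ for some $\varphi\in\Ccal(A)$, then $A$ is strongly $F$-regular. A direct summand of a strongly $F$-regular ring is strongly $F$-regular.
\item[(b)] If $(A,\mfrak)$ is regular local and $\Phi$ generates $\Ccal(A)$, then $\Phi(u\,\cdot\,)$ is surjective if and only if $u\notin\mfrak^{[p]}$.
\item[(c)] The monomials $\pi^{i_0}x_1^{i_1}\cdots x_s^{i_s}$ with $0\leq i_0,\ldots,i_s<p$ form a basis of $P=O[x_1,\ldots,x_s]$ over $P^p$. Let $T\in\Ccal(P)$ send $(\pi x_1\cdots x_s)^{p-1}$ to $1$ and the other basis elements to $0$. For $0\neq F\in P$, the map
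\[ \Phi(y):=T(F^{p-1}y) \]
generates $\Ccal(P/(F))$.
\end{enumerate}
For $s=0$ we write $\tau$ instead of $T$, and we extend it to $K$. Since $\tau(\pi^{pi}O)\subset\pi^iO$, we have
\begin{equation}\label{tau}
v(\tau(c))\geq\lfloor v(c)/p\rfloor\qquad\text{for } c\in K^\times.
\end{equation}
\end{art}

\begin{art}\label{setup}
Give the variables $x_1,\ldots,x_s$ positive integer weights $w_1,\ldots,w_s$. Let $F\in P$ be homogeneous of degree $\delta$, with $0<\delta<\sum w_i$, and put
\[ B:=P/(F),\qquad B_K:=B\otimes_OK,\qquad b:=(p-1)\Big(\sum w_i-\delta\Big). \]
We assume that $B$ is flat over $O$ and that $B_K$ is a normal domain of dimension at least two. The map $\Phi$ sends elements of degree $i$ to elements of degree $(i-b)/p$, and to zero if this is not a non-negative integer.

Let $u\in (B_K)_b$. Then $\Phi(u\,\cdot\,)$ sends degree $pd$ to degree $d$ and kills the degrees prime to $p$. In degree zero it is given by
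\begin{equation}\label{hasse}
\Phi(uc)=\tau(h(u)c)\qquad\text{for } c\in K,
\end{equation}
where the \emph{Hasse invariant} $h(u)\in K$ is the coefficient of $(x_1\cdots x_s)^{p-1}$ in $F^{p-1}u$. This coefficient is $K$-linear in $u$. It does not depend on the representative of $u$, because $F^p\in(x_1^p,\ldots,x_s^p)$.

Now fix an integer $j>b$ which is prime to $p$ and to all the weights. We consider the Veronese subring and its completion at the vertex,
\[ R:=\bigoplus_{j\mid d}(B_K)_d,\qquad \widehat R=\prod_{d\geq0}R_d. \]
We keep the grading of $B_K$, so that $R_d=0$ if $j\nmid d$. The component of degree $d$ of $y\in\widehat R$ is denoted by $y_d$, and we put $I_d:=\prod_{i\geq d}R_i$.
\end{art}

\begin{prop}\label{initial}
For every $\varphi\in\Ccal(\widehat R)$ there is an element $u\in(B_K)_b$ such that, for all $d\geq0$ and all $y\in I_{pd}$,
\[ \varphi(y)\in I_d\qquad\text{and}\qquad \varphi(y)_d=\Phi(u\,y_{pd}). \]
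\end{prop}

\begin{proof}
Suppose first that $\varphi$ comes from $\Ccal(R)$. As $j$ is prime to the weights, the morphism $\Spec B_K\to\Spec R$ is a $\mu_j$-torsor away from the vertex. It is \'etale there because $p\nmid j$. Frobenius commutes with \'etale base change, so $\varphi$ extends to a $p^{-1}$-linear map on the structure sheaf of the punctured spectrum of $B_K$. The ring of global sections of this sheaf is $B_K$, since $B_K$ is normal of dimension at least two. By \ref{facts}(c), $\varphi$ is therefore the restriction of $\Phi(u'\,\cdot\,)$ for some $u'=\sum u'_i\in B_K$.

Let $y\in R$ be homogeneous of degree $l$. The nonzero terms $\Phi(u'_iy)$ have the distinct degrees $(i+l-b)/p$, and their sum lies in $R$. Hence each of these degrees is divisible by $j$. Since $j\mid l$, we get $\Phi(u'_iy)=0$ unless $i\equiv b$ modulo $j$. We may thus discard all other components of $u'$. Since $0\leq b<j$, the remaining components have degree at least $b$, and the assertion holds with $u=u'_b$.

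In general $\varphi$ is a finite sum $\sum a_\nu\varphi_\nu$ with $a_\nu\in\widehat R$ and $\varphi_\nu\in\Ccal(R)$. If $u_\nu$ is the element found for $\varphi_\nu$, we take $u=\sum (a_\nu)_0^p\,u_\nu$.
\end{proof}

The next condition says that these initial forms are surjective away from the vertex, but far from surjective in degree zero.

\begin{definition}\label{obstructed}
The polynomial $F$ is \emph{obstructed} if every nonzero element of $(B_K)_b$ is a $K^\times$-multiple of an element $u_0\in B_b$ with the following two properties.
\begin{enumerate}
\item[(a)] At every closed point $q$ of $\Spec (B/\pi B)$ other than the origin, the local ring $B_q$ is regular and $u_0\notin\mfrak_q^{[p]}$.
\item[(b)] We have $v(h(u_0))\geq 2p-1$.
\end{enumerate}
\end{definition}

For a form $f$ of degree $r$ in $x_1,\ldots,x_r$, let $h_f$ be the coefficient of $(x_1\cdots x_r)^{p-1}$ in $f^{p-1}$. We call a form over a field \emph{smooth} if it defines a smooth hypersurface in $\pdop^{r-1}$.

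\begin{lemma}\label{forms}
For every $r\geq3$ there is a form $f\in k[t][x_1,\ldots,x_r]$ of degree $r$ which is smooth at $t=0$ and for which $h_f$ is a nonzero multiple of $t^p$.
\end{lemma}

\begin{proof}
In the affine space of forms of degree $r$ over $k$, the forms which are not smooth make up a proper closed subset $\Delta$. It is irreducible, being the image of a vector bundle over $\pdop^{r-1}$. The function $f\mapsto h_f$ is a homogeneous polynomial of degree $p-1$, and it takes the value $1$ at $x_1\cdots x_r\in\Delta$. Its zero set is a hypersurface which does not contain $\Delta$, and hence it is not contained in $\Delta$.

Choose a smooth form $f_0$ with $h_{f_0}=0$ and put $f=f_0+t^px_1\cdots x_r$. Then $h_f$ is a monic polynomial of degree $p-1$ in $t^p$ without constant term.
\end{proof}

In the following three examples, $F$ is monic in $z$ and $B_K$ has an isolated singularity. The assumptions of \ref{setup} are therefore satisfied.

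\begin{example}\label{exA}
Let $r\geq3$ and let $f\in O[x_1,\ldots,x_r]$ be a form of degree $r$ with smooth reduction $f_0$ and with $v(h_f)\geq p$. Choose a prime $m>rp$ and put
\[ F=z^m-f(x_1,\ldots,x_r),\qquad \deg x_i=m,\quad\deg z=r. \]
Then $b=r(p-1)<m$, so $(B_K)_b=Kz^{p-1}$. Take $u_0=(\pi z)^{p-1}$. We have $h(u_0)=\pi^{p-1}h_f$, which gives \ref{obstructed}(b).

Let $q$ be a point as in \ref{obstructed}(a). If $z(q)\neq0$, then $\partial F/\partial z$ does not vanish at $q$, so $B_q$ is regular and $\pi$ is a regular parameter. If $z(q)=0$, then $B/(\pi,z)=k[x_1,\ldots,x_r]/(f_0)$ is regular at $q$. In this case $B_q$ is regular and $\pi,z$ belong to a regular system of parameters. In both cases $u_0\notin\mfrak_q^{[p]}$. Thus $F$ is obstructed.
\end{example}

\begin{example}\label{exB}
Let $p=2$, $O=k[t]_{(t)}$, $\pi=t$ and
\[ F=z^5+x^2+t^3xy+ty^2,\qquad\deg x=\deg y=5,\quad\deg z=2. \]
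Then $b=2$ and $(B_K)_2=Kz$. Take $u_0=z$, so that $h(u_0)=t^3$.

Let $q$ be a point as in \ref{obstructed}(a). If $z(q)\neq0$, then $B_q$ is regular and $u_0$ is a unit. If $z(q)=0$, then $x(q)=0$ and $y(q)\neq0$, so $\partial F/\partial t$ does not vanish at $q$. Hence $B_q$ is regular with parameters $x$, $y-y(q)$ and $z$. Thus $F$ is obstructed. The choice $j=3$ leads to the threefold of the introduction.
\end{example}

\begin{example}\label{exC}
Let $p=3$, $O=k[t]_{(t)}$, $\pi=t$ and
\[ F=z^2-(x^3+t^5xy^2+ty^3),\qquad\deg x=\deg y=2,\quad\deg z=3. \]
Then $b=2$. Every nonzero element of $(B_K)_2$ is a multiple of some $u_0=\alpha x+\beta y$, where $\alpha,\beta\in O$ and one of them is a unit. The coefficient of $x^2y^2z^2$ in $F^2u_0$ is $h(u_0)=t^5\alpha$, which gives \ref{obstructed}(b).

Let $q$ be a point as in \ref{obstructed}(a). If $z(q)\neq0$, then $B_q$ is regular with parameters $t$, $x-x(q)$ and $y-y(q)$. As $u_0$ is a nonzero linear form modulo $t$, it does not lie in $\mfrak_q^2$. If $z(q)=0$, then $x(q)=0$ and $y(q)\neq0$. Now $B_q$ is regular with parameters $x$, $y-y(q)$ and $z$, and the equation shows that $t\in\mfrak_q^2$. Hence $u_0$ is either a unit, or a nonzero scalar multiple of $x$ modulo $\mfrak_q^2$. Since $\mfrak_q^{[3]}\subset\mfrak_q^2$, the polynomial $F$ is obstructed.
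\end{example}

\section{Models and their initial forms}

We keep the notation of \ref{setup}. The vertex of $\Spec R$ has residue field $K$, and $O$ is a valuation ring of this field. The following definition covers the local rings of all compactifications at the corresponding point of the Zariski--Riemann space.

\begin{definition}
A \emph{model} of $\widehat R$ consists of a ring $A$ essentially of finite type over $k$, a prime ideal $\pfrak\subset A$ and a $k$-isomorphism of the completion of $A_\pfrak$ with $\widehat R$, such that the image of $A$ in $\widehat R/I_1=K$ is contained in $O$.
\end{definition}

A model need not be normal, graded or an $O$-algebra. We will recover the last two properties in two steps.

\begin{art}\label{H}
Let $A$ be a model and let $\mathfrak a_d\subset A$ be the preimage of $I_d$. We define
\[ H_d:=\{y_d\mid y\in\mathfrak a_d\}\subset R_d,\qquad H:=\bigoplus_{d\geq0}H_d. \]
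Then $H$ is a graded subring of $R$, and $H_0=A/\pfrak$ is a subring of $O$ with fraction field $K$. Each $H_d$ is a finite $H_0$-module, because $\mathfrak a_d$ is a finitely generated ideal. It spans $R_d$ over $K$, because $A_\pfrak$ is dense in $\widehat R$. The ring $H$ is not assumed to be noetherian.
\end{art}

The second step adapts the usual conductor argument, which extends a Frobenius splitting to the normalization, see \cite[\S 1.2]{bk}.

\begin{lemma}\label{lattice}
Let $\psi\in\Ccal(R)$ satisfy $\psi(H)\subset H$. Then there is a graded $O$-subalgebra $L\subset R$ such that $\psi(L)\subset L$ and every $L_d$ is a lattice in $R_d$.
\end{lemma}

\begin{proof}
Let $O'$ be the integral closure of $H_0$ in $K$. It is a Dedekind domain which is finite over $H_0$, and $O$ is a localization of it. Put
\[ \cfrak:=\{y\in H\mid O'y\subset H\},\qquad H':=\{y\in R\mid y\cfrak\subset\cfrak\}. \]
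The set $\cfrak$ is a homogeneous ideal of $H$ and an $O'$-module. It contains a nonzero element $c_0$ of $H_0$, since $O'$ is finite over $H_0$. Therefore $H'$ is a graded ring containing $H$ and $O'$, and $c_0H'\subset H$. It follows that $H'_d$ is a finite $O'$-module which spans $R_d$.

For $y\in\cfrak$ and $c\in O'$ we have $c\,\psi(y)=\psi(c^py)\in H$, so $\psi(\cfrak)\subset\cfrak$. For $y\in H'$ and $c\in\cfrak$ we then get $c\,\psi(y)=\psi(c^py)\in\cfrak$, so $\psi(H')\subset H'$. The formula $\psi(y/c)=\psi(c^{p-1}y)/c$ shows that the localization $L:=H'\otimes_{O'}O$ is stable under $\psi$ as well.
\end{proof}

\begin{prop}\label{obstruction}
If $F$ is obstructed, then no model of $\widehat R$ is $F$-pure.
\end{prop}

\begin{proof}
Let $A$ be a model and suppose that $\varphi\in\Ccal(A)$ satisfies $\varphi(1)=1$. Extend $\varphi$ to $\widehat R$, and let $u\in(B_K)_b$ be given by Proposition \ref{initial}. The map $\psi:=\Phi(u\,\cdot\,)$ preserves $R$, as $j$ is prime to $p$. By the same proposition we have $\psi(1)=1$ and $\psi(H_{pd})\subset H_d$ for all $d$. Since $\psi$ kills the degrees prime to $p$, it preserves $H$. Let $L$ be as in Lemma \ref{lattice}.

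By \eqref{hasse} we have $\tau(h(u))=1$. Hence $u\neq0$, and \eqref{tau} gives $v(h(u))\leq p-1$. Write $u=cu_0$ with $c\in K^\times$ and $u_0$ as in Definition \ref{obstructed}. Condition (b) yields
\begin{equation}\label{pole}
v(c)\leq -p.
\end{equation}

Consider the homogeneous ideal $J:=\Phi(u_0B)$ of $B$, whose components are $J_d=\Phi(u_0B_{pd})$. By condition (a) and \ref{facts}(b), the scheme $\Proj(B/J)$ has no point over the closed point of $\Spec O$. It is proper over $O$, so it is empty. Hence $J_d=B_d$ for all large $d$. As $B$ is finitely generated over $O$, we can choose a positive multiple $d$ of $j$ such that $J_d=B_d\neq0$ and such that $B_{pd}$ is spanned over $O$ by products of $p$ elements of $B_d$.

Both $B_d$ and $L_d$ are lattices in $R_d$, so there is a smallest integer $e$ with $\pi^eB_d\subset L_d$. Since $L$ is an $O$-algebra, we have $\pi^{pe}B_{pd}\subset L_{pd}$. Applying $\psi$ and using \eqref{pole}, we obtain
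\[ L_d\supset\psi(\pi^{pe}B_{pd})=\pi^e\,\Phi(u_0\,cB_{pd})\supset\pi^e\,\Phi(u_0\,\pi^{-p}B_{pd})=\pi^{e-1}B_d. \]
This contradicts the choice of $e$.
\end{proof}

\begin{remark}
The bound $v(h_f)\geq p$ in Example \ref{exA} is sharp. If $v(h_f)\leq p-1$, then $\pi^{p-1}/h_f\in O$ and $\Phi(z^{p-1}\pi^{p-1}/h_f)=1$ by \eqref{hasse}. By \ref{facts}(a), the Veronese subring $\bigoplus_{j\mid d}B_d$ is then a strongly $F$-regular model. So these singularities either have a strongly $F$-regular model or have no $F$-pure one.
\end{remark}

\section{Compactifications}

We begin with the positive result for threefolds, then treat $F$-injective compactifications, and finish with the main theorem. For the terminology of the minimal model program and for adjunction we refer to \cite{kollar}.

\begin{art}\label{mmp}
For $p>5$ we use the following results.
\begin{enumerate}
\item[(a)] Quasi-projective threefolds have projective log resolutions \cite{cp}. For a three-dimensional log canonical pair which is projective over a quasi-projective base, there is a terminating minimal model program over the base \cite[Theorem 1.1]{hnt}.
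\item[(b)] A two-dimensional klt pair with coefficients of the form $1-1/l$, where $l$ is a positive integer, is strongly $F$-regular \cite[Theorem 3.1]{hx15}.
\item[(c)] Let $D$ be a prime divisor on a normal variety $Y$ with $K_Y+D$ being $\qdop$-Cartier. If the normalization of $D$, with the different as its boundary, is strongly $F$-regular, then $(Y,D)$ is purely $F$-regular near $D$ \cite[Theorem A]{das}. In particular, $Y$ is strongly $F$-regular near $D$.
\end{enumerate}
\end{art}

\begin{proof}[Proof of Theorem \ref{theorem3}]
Let $U$ be the given threefold. Its two-dimensional local rings have rational singularities \cite{smith}, and hence finite class groups \cite[Proposition 17.1]{lipman}. Thus $K_U$ is $\qdop$-Cartier on an open subset $U_1$ with finite complement, and $U_1$ is klt by \cite{hw}.

Choose a normal projective compactification $\overline U$ whose boundary is the support of an effective Cartier divisor, and a projective log resolution $W\to\overline U$. Let $D_W$ be the reduced preimage of the boundary, and let $E_W$ be the sum of the remaining exceptional prime divisors. The minimal model program for $K_W+D_W+E_W$ over $\overline U$ ends with a $\qdop$-factorial dlt pair $(Y,D+E)$ and a morphism $\rho:Y\to\overline U$ for which $K_Y+D+E$ is relatively nef.

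Over $U_1$, the divisor $K_Y+E-\rho^*K_{U_1}$ is exceptional and relatively nef, and every exceptional prime divisor occurs in it with positive coefficient. By the negativity lemma, $\rho$ contracts no divisor over $U_1$. Hence $\rho$ is an isomorphism over $U\setminus Z$ for some finite set $Z\subset U$. Gluing $U$ and $\rho^{-1}(\overline U\setminus Z)$ along $U\setminus Z$, we get a variety which is proper over $\overline U$. It contains $U$, and it agrees with $Y$ near its boundary $D$.

Let $D_i$ be a component of $D$. The pair $(Y,D_i)$ is plt. By adjunction, the normalization of $D_i$ with its different is a klt pair with coefficients of the form $1-1/l$. By \ref{mmp}(b) and (c), $Y$ is strongly $F$-regular near $D_i$.
\end{proof}

\begin{art}\label{cy}
For Theorem \ref{theorem2}, let $n\geq3$, $O=k[t]_{(t)}$ and $\pi=t$. Take $f$ as in Lemma \ref{forms} with $r=n$. By Bertini's theorem, there is a form $g\in k[x_1,\ldots,x_n]$ of degree $n+1$ such that $f=g=0$ is a smooth complete intersection in $\pdop^{n-1}$ at $t=0$. Let $S\subset\adop^1\setminus\{0\}$ be a nonempty open subset over which this remains true, $f$ is smooth and $h_f$ does not vanish. We put
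\[ V:=\{x_0f+g=0\}\subset\pdop^n\times S. \]
By the Jacobian criterion, $V$ is smooth over $S$ away from the section $C$ given by $(1:0:\cdots:0)$. So $V$ is a normal variety of dimension $n$ which is projective over $S$.

In the chart $x_0=1$ the equation is $F=f+g$. The canonical sheaf of this chart is generated by the Poincar\'e residue $\theta$ of $dt\wedge dx_1\wedge\cdots\wedge dx_n/F$, and the Cartier operator sends $y\theta$ to $\Phi(y)\theta$, where $\Phi=T(F^{p-1}\,\cdot\,)$. Since the fibers have degree $n+1$, the form $\theta$ is a section of $\omega_V$ on all of $V$.

Let $\xi$ be the generic point of $C$, and write $\bar y\in K$ for the residue class of $y\in\Ocal_{V,\xi}$. The part of $F^{p-1}$ of lowest degree in $x_1,\ldots,x_n$ is $f^{p-1}$, which has degree $n(p-1)$. Therefore
\begin{equation}\label{residue}
\overline{\Phi(y)}=\tau(h_f\,\bar y).
\end{equation}
In particular, $\Phi(t^{p-1}/h_f)$ restricts to $1$ on $C$, so $V$ is $F$-pure.
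\end{art}

For a variety $Y$ of dimension $n$, we denote by $\omega_Y$ the cohomology sheaf in degree $-n$ of the dualizing complex. It is a coherent subsheaf of the sheaf of rational $n$-forms. It contains the direct image of the canonical sheaf of the normalization $Y^\nu$.

\begin{lemma}\label{form}
Let $Y$ be a complete variety containing $V$ as an open subset. There is an element $c\in K$ with $v(c)=0$ such that $c\theta\in\omega_{Y,q}$ for all $q\in Y\setminus V$.
\end{lemma}

\begin{proof}
Let $E$ be one of the finitely many prime divisors of $Y^\nu$ which do not meet $V$. Since $V$ is proper over $S$, the restriction of $\ord_E$ to $K=k(t)$ is centered at a closed point of $\pdop^1\setminus S$.

Suppose that this point is $0$. Projection from $C$ identifies $V$ birationally with $\pdop^{n-1}\times\adop^1$. In the coordinates $y_i=x_i/x_1$, the equation of $V$ becomes $f(1,y)+x_1g(1,y)=0$, and
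\[ \theta=\pm\,\frac{dt\wedge dy_2\wedge\cdots\wedge dy_n}{f(1,y_2,\ldots,y_n)}. \]
The same formula holds in the other charts of $\pdop^{n-1}$. Thus $\theta/t$ has logarithmic poles along the divisor $tf=0$, which has simple normal crossings near $t=0$. At the center of $\ord_E$ on $\pdop^{n-1}\times\adop^1$, the form $\theta/t$ is then a regular function times a wedge product of forms $da/a$. Every such $da/a$ has at most a logarithmic pole along $E$. Hence $\ord_E(\theta/t)\geq-1$, and so $\ord_E(\theta)\geq0$.

Now choose $c\in K$ with $v(c)=0$ which vanishes to sufficiently high order at the other points of $\pdop^1\setminus S$. Then $c\theta$ is regular along every $E$ as above. Its only poles on $Y^\nu$ are fibers of $V\to S$. These are complete, so they are closed in $Y$ and do not meet $Y\setminus V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
We show that the variety $V$ of \ref{cy} has the required property. Suppose that it is open in a complete $F$-injective variety $Y$. The morphism $\Spec K\to Y$ given by $\xi$ extends to $\Spec O$. Let $q$ be the image of the closed point, which lies outside $V$. Put
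\[ M:=\{y\in k(V)\mid y\theta\in\omega_{Y,q}\}\subset\Ocal_{V,\xi}. \]
This is a finite module over $\Ocal_{Y,q}$, and the image of that ring in $K$ is contained in $O$. So the minimum $\mu$ of $v(\bar y)$ for $y\in M$ exists. By Lemma \ref{form} we have $\mu\leq0$.

By local duality, the injectivity of Frobenius on the top local cohomology of $\Ocal_{Y,q}$ means that the Cartier operator is surjective on $\omega_{Y,q}$. In other words, $\Phi(M)=M$. From \eqref{residue}, \eqref{tau} and $v(h_f)\geq p$ we get
\[ \mu\geq\lfloor(\mu+p)/p\rfloor=\lfloor\mu/p\rfloor+1. \]
This is impossible for $\mu\leq0$.
\end{proof}

It remains to spread out the examples of \S 2 over a curve and to apply Proposition \ref{obstruction}.

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $O=k[t]_{(t)}$ and $\pi=t$. For $n\geq4$, take $F$ from Example \ref{exA}, with $r=n-1$ and $f$ as in Lemma \ref{forms}. For $n=3$, take $F$ from Example \ref{exB} or Example \ref{exC}, according to the characteristic. In these three cases let $u_1$ be $z^{p-1}$, $z$ and $x$ respectively. Then $h(u_1)$ equals $h_f$, $t^3$ and $t^5$ respectively, so it is a nonzero polynomial in $t$.

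Choose a nonempty open subset $S\subset\adop^1\setminus\{0\}$ over which $h(u_1)$ does not vanish and the fibers of $F=0$ are smooth away from the origin. Let $\Bcal$ be the coordinate ring of the hypersurface $F=0$ over $S\cup\{0\}$. With $j$ as in \ref{setup}, put
\[ X:=\Spec\Big(\bigoplus_{j\mid d}\Bcal_d\Big),\qquad U:=X\cap\{t\neq0\}. \]
These are affine varieties of dimension $n$. By the choice of $S$ and by \ref{obstructed}(a), the hypersurface $\Spec\Bcal$ is regular away from the zero section, and $\mu_j$ acts freely there. So $\Bcal$ and $X$ are normal, and $X$ is regular away from the zero section.

The ring $\Bcal[1/(tu_1)]$ is regular, and $\Phi(u_1t^{p-1}/h(u_1))=1$ by \eqref{hasse}. By \ref{facts}(a), the ring $\Bcal[1/t]$ is strongly $F$-regular, and so is its direct summand $\Ocal(U)$. Thus $X$ is strongly $F$-regular away from the origin of the fiber $t=0$.

Let $\xi\in U$ be the generic point of the zero section. Its residue field is $K$, and its completed local ring is $\widehat R$. Let $Y$ be a scheme containing $U$ as an open subscheme, which is proper over $k$ or over $X$. By the valuative criterion, the morphism $\Spec K\to Y$ given by $\xi$ extends to $\Spec O$. If $q$ is the image of the closed point, then $\Ocal_{Y,q}$ is a model of $\widehat R$. It is not $F$-pure by Proposition \ref{obstruction}. This proves (i) and (ii).

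Finally, let $n\geq4$ and let $\Ycal$ be a proper Deligne--Mumford stack containing $U$, with an \'etale atlas $Y\to\Ycal$ of finite type. By the valuative criterion for stacks, there is a valuation ring $O''$ dominating $O$ and a morphism $\Spec O''\to Y$ which sends the generic point to a point $\xi'$ over $\xi$, compatibly with the embeddings of $K$. Let $q$ be the image of the closed point. The residue field $K'$ of $\xi'$ is finite and separable over $K$, and $O':=O''\cap K'$ is the local ring of a point on a smooth curve which dominates $O$.

Since $Y$ is \'etale over $U$ at $\xi'$, its completed local ring there is the completion of $R\otimes_KK'$. So $\Ocal_{Y,q}$ is a model of this completion with respect to $O'$. Over $O'$, the form $f$ still has smooth reduction, and $h_f$ still has valuation at least $p$. Hence $F$ is obstructed over $O'$ by Example \ref{exA}, and $\Ocal_{Y,q}$ is not $F$-pure by Proposition \ref{obstruction}. This proves (iii).
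\end{proof}

\end{document}
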